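# The multi-dimensional Matsumoto–Yor opposite drift theorem for all drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard, Sabot and Zeng proved a Lamperti relation and an opposite drift theorem for Brownian motions interacting on a finite graph, for the drifts ∓1/2. They asked whether other drifts can be treated, and singled out 3/2. We prove both results for every drift μ > 0, and also for drifts that depend on the vertex. For constant μ, each coupling in their equation is multiplied by a two-point function. This function equals 1 for μ = 1/2, is a connection probability of the arboreal gas for μ = 3/2, and is an explicit rational function for every half-integer. We also extend the multi-dimensional Matsumoto–Yor process to all μ > 0, and answer their question on the Matsumoto–Yor property and time inversion.

## 1. Setting and previous results

Let $V$ be a finite set with $n$ elements and let $W$ be a symmetric $V\times V$ matrix with nonnegative entries. Let $\theta\in(0,\infty)^V$ and $\eta\in[0,\infty)^V$. Functions of vectors and inequalities between vectors are taken coordinatewise, and a vector also denotes the corresponding diagonal matrix. We write $A\succ0$ if $A$ is positive definite, and $b_{-i}=(b_j)_{j\ne i}$.

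Put $H_b=b-W$, so that our $b$ is the $2\beta$ of [GSZ]. For $\mu>0$ define the probability measure

$$\nu_\mu^{W,\theta,\eta}(db)\ \propto\ \mathbf 1_{H_b\succ0}\,(\det H_b)^{\mu-1}\exp\Big(-\tfrac12\langle\theta,H_b\theta\rangle-\tfrac12\langle\eta,H_b^{-1}\eta\rangle\Big)\,db. \tag{1}$$

The right side has finite mass by Lemma 7 below. For $\mu=\frac12$ this is the potential of the vertex reinforced jump process, and by [STZ] and [LW2, Theorem 2.2],

$$\int_{H_b\succ0}(\det H_b)^{-1/2}e^{-\frac12\langle\theta,H_b\theta\rangle}\,db=\frac{(2\pi)^{n/2}}{\prod_i\theta_i}. \tag{2}$$

Let $\mathcal D_W=\{t\in[0,\infty)^V: I-\sqrt t\,W\sqrt t\succ0\}$. For $t\in\mathcal D_W$ put

$$W^t=W(I-tW)^{-1},\qquad \eta^t=(I-Wt)^{-1}\eta=\eta+W^tt\eta .$$

Add a vertex $\delta$ and set $\bar V=V\cup\{\delta\}$. For $x\in[0,\infty)^V$ define symmetric weights $w=w(t,x)$ on $\bar V$ by

$$w_{ij}=x_iW^t_{ij}x_j,\qquad w_{i\delta}=x_i\eta^t_i,\qquad w_{\delta\delta}=0\qquad(i,j\in V).$$

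**The best previous result** is [GSZ, Theorems 2.1 and 2.2]. It concerns the system

$$d\rho_i=dB_i-\Big(\tfrac12+\sum_{j\in\bar V}w_{ij}(T,e^\rho)\Big)du,\qquad dT_i=e^{2\rho_i}du, \tag{3}$$

started from $(\log\theta,0)$. This system has a unique global solution, which is the coordinatewise Lamperti transform of the interacting Brownian motions of Sabot and Zeng [SZ]. The vector $1/T(\infty)$ has law $\nu_{1/2}^{W,\theta,\eta}$, and the opposite drift formula (5) below holds with $\mu=\frac12$.

Gérard, Rapenne, Sabot and Zeng [GRSZ] added a multi-dimensional Matsumoto–Yor process, again for $\mu=\frac12$. Sabot's recent work [Sa] also uses this case. Both [GSZ] and [GRSZ] leave two questions open.

1. Is there such a theorem for other drifts? The family (1) is suggested in [GRSZ], where its unknown normalizing constant is named as the obstacle.
2. Is there a multi-dimensional Matsumoto–Yor independence property, together with a time inversion? [GRSZ] also ask for a corresponding characterization theorem.

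To my knowledge neither question has been answered. Theorems 1–3 answer the first, Theorem 4 extends [GRSZ] to all drifts, and Theorem 5 answers the second.

## 2. New results

### 2.1 Every drift

Let $w$ be a symmetric nonnegative matrix on a finite set $U$. Let $b\sim\nu_\mu^{w,\mathbf 1,0}$ and $G=(b-w)^{-1}$. Define the two-point function

$$\kappa^\mu_{ij}(w)=\mathbb E\,[G_{ij}/G_{ii}].$$

Thus $\kappa_{ii}^\mu=1$, and $\kappa^\mu$ does not depend on the diagonal of $w$. We set $w_{ij}\kappa^\mu_{ij}=0$ when $w_{ij}=0$.

**Theorem 1.** *Let $\mu>0$ and let $B$ be a standard Brownian motion in $\mathbb R^V$. With $w=w(T(u),e^{\rho(u)})$, consider the system*

$$d\rho_i=dB_i-\Big(\mu+\sum_{j\in\bar V}w_{ij}\,\kappa^\mu_{ij}(w)\Big)du,\qquad dT_i=e^{2\rho_i}du, \tag{4}$$

*started from $(\log\theta,0)$.*

*(a) It has a pathwise unique strong solution, defined for all $u\ge0$, with $T(u)\in\mathcal D_W$.*

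*(b) The limit $\tau=T(\infty)$ is finite, and $1/\tau$ has law $\nu_\mu^{W,\theta,\eta}$.*

*(c) There is a standard Brownian motion $\hat B$ in $\mathbb R^V$, independent of $\tau$, such that*

$$\rho_i(u)=\log\theta_i+\hat B_i(u)+\mu u+\log\frac{\tau_i-T_i(u)}{\tau_i}\qquad(i\in V,\ u\ge0). \tag{5}$$

*Given $\tau$, the processes $(\rho_i,T_i)$ are independent.*

The next theorem describes the drift. Let $K_\mu$ be the Macdonald function, $r_\mu=K_{\mu-1}/K_\mu$, and $c_\mu=2^\mu\Gamma(\mu)$. Put

$$\Lambda_\mu(w)=c_\mu^{-|U|}\int_{b-w\succ0}\det(b-w)^{\mu-1}e^{-\frac12\sum_kb_k}\,db .$$

We write $\partial_{ij}$ for the derivative in the variable $w_{ij}=w_{ji}$.

**Theorem 2.** *Let $w$ have zero diagonal, and let $w_{ij}>0$.*

*(a) $\kappa^\mu_{ij}=\kappa^\mu_{ji}=-\partial_{ij}\log\Lambda_\mu$.*

*(b) $\kappa_{ij}^{1/2}=1$, so (4) reduces to (3) for $\mu=\frac12$. Otherwise*

$$r_\mu(w_{ij})\le\kappa^\mu_{ij}<1\quad(\mu>\tfrac12),\qquad 1<\kappa^\mu_{ij}\le r_\mu(w_{ij})\quad(\mu<\tfrac12),$$

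*with equality exactly when the edge $ij$ lies on no cycle of the graph of $w$.*

*(c) If $\mu=m+\frac12$ with $m\ge1$ an integer, then $\kappa^\mu_{ij}=1-\partial_{ij}\log P_m$. Here $P_m$ is the polynomial*

$$P_m(w)=((2m-1)!!)^{-|U|}\,\det(-2\partial_\lambda-w)^m\,L(\lambda)\Big|_{\lambda=0},$$

*where*

$$L(\lambda)=\prod_k(1+\lambda_k)^{-1/2}\exp\Big(-\sum_{k<l}w_{kl}\big(\sqrt{(1+\lambda_k)(1+\lambda_l)}-1\big)\Big).$$

*(d) $\kappa^{3/2}_{ij}=\mathbf P_w(i\leftrightarrow j)$. Here $\mathbf P_w$ is the arboreal gas, the law on spanning forests $\mathsf F$ of $U$ proportional to $\prod_{e\in \mathsf F}w_e$, and $i\leftrightarrow j$ means that $i$ and $j$ lie in the same tree.*

In the case $\mu=\frac32$ singled out in [GSZ], the equation is therefore

$$d\rho_i=dB_i-\Big(\tfrac32+\sum_{j\in\bar V}w_{ij}\,\mathbf P_w(i\leftrightarrow j)\Big)du .$$

For general $\mu$ one cannot expect an elementary drift: by (b), a single edge already gives a ratio of Macdonald functions.

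### 2.2 Vertex-dependent drifts and Lamperti's relation

Fix $(\mu_i)\in(0,\infty)^V$ and a further parameter $q>0$. For $t\in\mathcal D_W$ put

$$\Phi^{W,\eta}(t)=\det(I-tW)^{q-1}\exp\Big(-\tfrac12\langle\eta,(I-tW)^{-1}t\,\eta\rangle\Big),$$

and put $\Phi^{W,\eta}=0$ on the rest of $\mathbb R^V$. Let $\gamma_i$ be independent gamma variables with shapes $\mu_i$ and rate 1. Define

$$h^{W,\eta}(x)=\mathbb E\,\Phi^{W,\eta}\Big(\frac{x^2}{2\gamma}\Big),\qquad a_i(t,x)=x_i\,\partial_{x_i}\log h^{W^t,\eta^t}(x)\quad(x_i>0).$$

**Theorem 3.**

*(a) The conclusions of Theorem 1 hold for the system*

$$d\rho_i=dB_i+\big(-\mu_i+a_i(T,e^\rho)\big)du,\qquad dT_i=e^{2\rho_i}du, \tag{6}$$

*with $\mu_i$ in place of $\mu$ in (5), and with the law of $1/\tau$ proportional to $\prod_ib_i^{\mu_i-q}\,\nu_q^{W,\theta,\eta}(db)$.*

*(b) Put $X_i(t)=\exp\rho_i(T_i^{-1}(t))$ for $t<\tau_i$, and $X_i(t)=0$ afterwards. Then $X$ has the law of the pathwise unique strong solution of*

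$$dX_i=\mathbf 1_{t<\tau_i}\Big(dB_i+\frac{\frac12-\mu_i+a_i(t\wedge\tau,X)}{X_i}\,dt\Big),\qquad X(0)=\theta. \tag{7}$$

*In (7), $\tau_i$ is the first zero of $X_i$, and solutions are required to be continuous with $t\wedge\tau\in\mathcal D_W$ for all $t$. Given $\tau$, the $X_i$ are independent Bessel bridges of dimension $2+2\mu_i$ from $\theta_i$ to $0$ on $[0,\tau_i]$.*

*(c) On the canonical space of $X$, let $\mathcal F_t=\sigma(X_i(s):s\le t_i,\ i\in V)$ for $t\in[0,\infty)^V$. Let $\zeta$ be a finite multi-stopping time, meaning that $\{\zeta\le t\}\in\mathcal F_t$ for all $t$. Given $\mathcal F_\zeta$, the process $(X_i(\zeta_i+\cdot))_i$ has the law of the solution of (7) with parameters $W^{\zeta\wedge\tau}$, $(X_i(\zeta_i))_i$, $\eta^{\zeta\wedge\tau}$. Coordinates started at $0$ stay at $0$.*

*(d) If $\mu_i=q=\mu$ for all $i$, then $a_i(t,x)=-\sum_{j\in\bar V}w_{ij}\kappa^\mu_{ij}(w)$ with $w=w(t,x)$.*

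Parts (a) and (d) together give Theorem 1. For $\mu_i=q=\frac12$, equation (7) is the equation of [SZ].

### 2.3 The Matsumoto–Yor process and property

For a second symmetric nonnegative matrix $W'$, write

$$[W,W']=\begin{pmatrix}W&I\\ I&W'\end{pmatrix},$$

a weight matrix on two copies of $V$.

**Theorem 4.** *In Theorem 1, let $Z=Te^{-\rho}$ and $1/A=1/T-1/\tau$. The processes $Z_i$ are independent of each other and of $\tau$. They are diffusions with generators*

$$\tfrac12z^2\partial_z^2+\big((\mu+\tfrac12)z+\theta_i\,r_\mu(\theta_i/z)\big)\partial_z .$$

*For $u>0$, given $(Z(v))_{v\le u}$, the pair $(1/T(u),A(u))$ has law $\nu_\mu^{[W,0],\,(\theta,1/Z(u)),\,(\eta,0)}$.*

For $\mu=\frac12$, integrating out $A(u)$ with [LW2, Proposition 4.2] gives the law $\nu_{1/2}^{W,\theta,\eta+1/Z(u)}$ found in [GRSZ].

The classical Matsumoto–Yor property concerns the first and last zeros $T^0,T^1$ of the one-dimensional process $\theta+B(t)-\eta t$, with $\eta>0$. It says that

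$$T^1-T^0\ \text{ is independent of }T^0,\qquad 1/T^0-1/T^1\ \text{ is independent of }T^1. \tag{8}$$

Part (a) below shows that the literal extension of (8) is impossible. Parts (b) and (c) give versions that do hold.

**Theorem 5.**

*(a) Let $0<T^0<T^1$ be random vectors satisfying (8), where $T^0$ has a density. Then the pairs $(T^0_i,T^1_i)$ are independent. In particular, $1/T^0\sim\nu_\mu^{W,\theta,\eta}$ forces $W$ to be diagonal.*

*(b) Let $\eta\in(0,\infty)^V$. There are laws $\mathbb P^{W,\theta;W',\eta}$ of a continuous process $X$ in $\mathbb R^V$, with vectors $T^0,T^1$ of first and last zeros, such that:*

- *$X$ stopped coordinatewise at $T^0$ has the law of the Sabot–Zeng process with parameters $(W,\theta,\eta)$;*
- *the process $-tX(1/t)$ has law $\mathbb P^{W',\eta;W,\theta}$;*
- *$\langle\eta,(T^1-W'-(1/T^0-W)^{-1})\eta\rangle$ is $\chi^2_n$-distributed and independent of $T^0$;*
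- *$\langle\theta,(1/T^0-W-(T^1-W')^{-1})\theta\rangle$ is $\chi^2_n$-distributed and independent of $T^1$.*

*(c) Let $n\ge2$ and let the graph of $W$ be connected. Let $b$ be a non-constant random vector with $H_b\succ0$. Then $1/(H_b^{-1})_{ii}$ is independent of $b_{-i}$ for every $i$ if and only if $b\sim\nu_\mu^{W,\theta,0}$ for some $\mu>0$ and $\theta\in(0,\infty)^V$.*

For $n=1$ and $W=W'=0$, part (b) gives (8). For $n=2$, part (c) is the Letac–Wesołowski theorem [LW1]. A related characterization on trees is due to Massam and Wesołowski [MW].

**Method and credit.** We reweight independent Brownian motions by a function of their exponential functionals, a device used by Baudoin [Ba] and Baudoin–O'Connell [BO]. Our weight $\Phi$ is a multiplicative cocycle for the flow $(W,\eta)\mapsto(W^t,\eta^t)$, by matrix identities that go back to [SZ, Lemma 2]. The normalizing constant then never has to be evaluated, because its logarithmic derivative is the drift.

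In the language of the $\mathbb H^{2|2N}$ sigma models, the polynomiality in Theorem 2(c) is due to Crawford [Cr], and the forest identity in Theorem 2(d) is due to Bauerschmidt, Crawford, Helmuth and Swan [BCHS]. We include direct proofs of both.

## 3. Two lemmas on the weight

Write $\Phi=\Phi^{W,\eta}$, $J_t=I-tW$, and for $t\in\mathcal D_W$,

$$C_t=J_t^{-1}t=t(I-Wt)^{-1}=\sqrt t\,(I-\sqrt tW\sqrt t)^{-1}\sqrt t .$$

The matrices $tW$ and $\sqrt tW\sqrt t$ have the same characteristic polynomial. For $t\in\mathcal D_W$, their spectral radius is less than 1 by Perron–Frobenius. The Neumann series then shows that $W^t$ is symmetric, and that $W^t$, $\eta^t$ and $C_t$ have nonnegative entries.

For $b\in(0,\infty)^V$, we have $1/b\in\mathcal D_W$ if and only if $H_b\succ0$. In that case

$$\Phi(1/b)=(\det H_b)^{q-1}e^{-\frac12\langle\eta,H_b^{-1}\eta\rangle}\prod_ib_i^{1-q}. \tag{9}$$

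**Lemma 6.** *Let $s,t\ge0$. Then $t+s\in\mathcal D_W$ if and only if $t\in\mathcal D_W$ and $s\in\mathcal D_{W^t}$. For $t\in\mathcal D_W$,*

$$\Phi^{W,\eta}(t+s)=\Phi^{W,\eta}(t)\,\Phi^{W^t,\eta^t}(s). \tag{10}$$

*Proof.* Let $0\le t\le t'$ with $t'\in\mathcal D_W$. Write $\sqrt t=c\sqrt{t'}$ with $c$ diagonal and $0\le c\le1$. Then

$$I-\sqrt tW\sqrt t=(I-c^2)+c\,(I-\sqrt{t'}W\sqrt{t'})\,c\succ0,$$

so $t\in\mathcal D_W$. By continuity of eigenvalues, it follows that a nondecreasing segment starting in $\mathcal D_W$ ends in $\mathcal D_W$ exactly when $\det J$ does not vanish on it.

For $t\in\mathcal D_W$ we have

$$J_{t+s}=(I-sW^t)J_t. \tag{11}$$

Applying the criterion to the segments $t+rs$ (for $W$) and $rs$ (for $W^t$), with $0\le r\le1$, proves the first claim.

Next, for $t+s\in\mathcal D_W$,

$$\begin{aligned}C_{t+s}-C_t&=J_{t+s}^{-1}\big[(t+s)(I-Wt)-J_{t+s}\,t\big](I-Wt)^{-1}\\&=J_t^{-1}\,(I-sW^t)^{-1}s\,(I-Wt)^{-1},\end{aligned}$$

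because the bracket equals $s$. Since $I-Wt$ is the transpose of $J_t$, this gives

$$\langle\eta,C_{t+s}\eta\rangle=\langle\eta,C_t\eta\rangle+\langle\eta^t,(I-sW^t)^{-1}s\,\eta^t\rangle .$$

Together with the determinant of (11), this proves (10). ∎

Define $F(t,x)=\mathbb E\,\Phi(t+x^2/(2\gamma))$. By Lemma 6, for $t\ge0$,

$$F(t,x)=\Phi(t)\,h^{W^t,\eta^t}(x)\ \text{ if }t\in\mathcal D_W,\qquad F(t,x)=0\ \text{ otherwise}. \tag{12}$$

In particular $a_i=x_i\partial_{x_i}\log F$ for $t\in\mathcal D_W$.

**Lemma 7.** *We have $0<h^{W,\eta}<\infty$ on $[0,\infty)^V$, and $F$ is smooth on $\mathbb R^V\times(0,\infty)^V$. Moreover, let $S\subset V$, and for $j\notin S$ fix $x_j=0$ and $t_j\ge0$. Then $F$ is smooth in $(t_S,x_S)\in[0,\infty)^S\times(0,\infty)^S$.*

*Proof.* We first show that

$$\int\Phi(s)\prod_i(1+s_i)^{-1-\mu_i}\,ds\le\prod_i\Big(\frac2{\mu_i}+\frac2q\Big). \tag{13}$$

Number the vertices and apply Lemma 6 and (11) one coordinate at a time. On $\mathcal D_W$ this gives $\det J_s=\prod_k(1-\alpha_ks_k)$. Each factor is positive, and $\alpha_k\ge0$ depends only on $s_1,\dots,s_{k-1}$. For every $\alpha\ge0$,

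$$\int_0^{1/\alpha}(1-\alpha s)^{q-1}(1+s)^{-1-\mu}ds\le\frac2\mu+\frac2q .$$

Indeed, the first factor is at most 2 when $\alpha s\le\frac12$, and the second is at most $2\alpha$ when $\alpha s>\frac12$. The exponential factor of $\Phi$ is at most 1. Integrating successively in $s_n,\dots,s_1$ proves (13).

For $x\in(0,\infty)^V$ we have

$$F(t,x)=\int\Phi(s)\prod_ip_{\mu_i}(x_i,s_i-t_i)\,ds,\qquad p_\mu(x,s)=\frac{x^{2\mu}}{c_\mu}\,s^{-1-\mu}e^{-x^2/(2s)}\mathbf 1_{s>0}.$$

The function $p_\mu$ is smooth on $(0,\infty)\times\mathbb R$. Every derivative of $p_\mu(x,s-t)$ in $(t,x)$ is $O((1+s)^{-1-\mu})$ for $s\ge0$, locally uniformly in $(t,x)$. By (13) and dominated convergence, $F$ is finite and smooth. Also $h^{W,\eta}>0$, since $\mathcal D_W$ contains all small $s\ge0$.

For $s$ supported in $S$, the value $\Phi^{W,\eta}(s)$ equals the weight built on $S$ from the restrictions of $W$ and $\eta$. This handles $h^{W,\eta}(x)$ when some coordinates of $x$ vanish.

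Finally, let $t'=t\mathbf 1_{V\setminus S}$. If $t'\notin\mathcal D_W$, then $F$ vanishes for all $(t_S,x_S)$. Otherwise (10) gives $F(t,x)=\Phi(t')F'(t_S,x_S)$, where $F'$ is built on $S$ from the restrictions of $W^{t'}$ and $\eta^{t'}$. We have just shown that $F'$ is smooth. ∎

## 4. Proof of Theorems 3 and 1

We use two classical one-dimensional facts. Let $\mu>0$, let $\beta$ be a Brownian motion, and put $\rho(u)=\log\theta+\beta(u)-\mu u$, $T(u)=\int_0^ue^{2\rho}$ and $\tau=T(\infty)$.

- **(F1)** ([Du], [MY1]). The variable $\tau$ has the law of $\theta^2/(2\gamma)$, where $\gamma$ is gamma with shape $\mu$ and rate 1. The process $\hat B$ defined by (5) is a Brownian motion independent of $\tau$.
- **(F2)** ([RY, Chapter XI], [PY]). The process $\exp(\rho\circ T^{-1})$ is a Bessel process of index $-\mu$, run until its first zero $\tau$. Given $\tau$, it is a Bessel bridge of dimension $2+2\mu$.

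We also use Girsanov's theorem for absolutely continuous changes of measure [JS, Theorem III.3.11]. If $\mathbb P\ll\mathbb Q$ has continuous density process $M$ and $\beta$ is a $\mathbb Q$-Brownian motion, then $M>0$ holds $\mathbb P$-a.s., and $\beta-\int M^{-1}d\langle M,\beta\rangle$ is a $\mathbb P$-Brownian motion.

**Part (a).** Under $\mathbb Q$, let $\rho_i(u)=\log\theta_i+\beta_i(u)-\mu_iu$, with independent Brownian motions $\beta_i$. Define $T$ and $\tau$ coordinatewise. By (F1) and Lemma 7,

$$d\mathbb P=\frac{\Phi(\tau)}{h^{W,\eta}(\theta)}\,d\mathbb Q \tag{14}$$

defines a probability measure.

The density depends only on $\tau$, so conditional laws given $\tau$ are the same under $\mathbb P$ and $\mathbb Q$. By (F1), formula (5) holds under $\mathbb P$ with a Brownian motion $\hat B$ independent of $\tau$, and the coordinates are independent given $\tau$. Under $\mathbb Q$, the vector $1/\tau$ has density proportional to $\prod_ib_i^{\mu_i-1}e^{-\theta_i^2b_i/2}$. By (9), its law under $\mathbb P$ is the stated one.

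It remains to identify the dynamics. Under $\mathbb Q$, the Markov property and (F1) give

$$\tau=T(u)+\frac{e^{2\rho(u)}}{2\gamma},$$

with $\gamma$ independent of the past at time $u$. So the density process of (14) is a constant multiple of $M_u=F(T(u),e^{\rho(u)})$. This is a martingale and $F$ is smooth, so Itô's formula gives

$$dM_u=\sum_i(x_i\partial_{x_i}F)(T(u),e^{\rho(u)})\,d\beta_i(u).$$

Under $\mathbb P$ we have $\tau\in\mathcal D_W$, hence $T(u)\in\mathcal D_W$ for all $u$. By Girsanov's theorem and (12), $B_i=\beta_i-\int_0^\cdot a_i(T,e^\rho)\,du$ defines a standard $\mathbb P$-Brownian motion. We have thus constructed a global weak solution of (6) with all the stated properties.

The coefficients of (6) extend smoothly to the open set $O=\{(\rho,t):F(t,e^\rho)>0\}$. Its intersection with $\{t\ge0\}$ is $\mathbb R^V\times\mathcal D_W$. Hence (6) has a pathwise unique strong solution up to its explosion time in $O$, and this solution is a measurable functional of $B$. The weak solution above must coincide with it. So the explosion time is a.s. infinite, and the solution has law $\mathbb P$.

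**Part (b).** By (F2), the law of $X$ is given by (14), where $\mathbb Q$ is now the law of independent Bessel processes of indices $-\mu_i$ absorbed at $0$. The statement on bridges follows from (F2).

Realize these Bessel processes as strong solutions of

$$dX_i=\mathbf 1_{t<\tau_i}\big(d\beta_i+(\tfrac12-\mu_i)X_i^{-1}dt\big)$$

in the filtration $(\mathcal G_t)$ of a Brownian motion $\beta$. The drift is integrable, since in Lamperti's clock $\int_0^{\tau_i}X_i^{-1}dt=\int_0^\infty e^{\rho_i}du<\infty$. By the Markov property and scaling,

$$N_t:=\mathbb E_{\mathbb Q}[\Phi(\tau)\mid\mathcal G_t]=F(t\wedge\tau,X(t)).$$

By martingale representation, $N$ has a continuous version with $dN=\sum_i\psi_i\,d\beta_i$.

Between two successive absorption times, the absorbed coordinates of $(t\wedge\tau,X(t))$ are frozen. Lemma 7 allows Itô's formula in the remaining coordinates. After the last absorption, $N$ is constant. Therefore

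$$\psi_i(t)=\mathbf 1_{t<\tau_i}\,\partial_{x_i}F(t\wedge\tau,X(t))\quad\text{for a.e. }t.$$

By Girsanov's theorem, $X$ solves (7) under $\mathbb P$.

For uniqueness, take two solutions driven by the same Brownian motion. Suppose they agree up to a time $\sigma$ which is $0$ or an absorption time. Given the past at $\sigma$, their surviving coordinates solve the same equation until the next absorption, and its coefficients are smooth by Lemma 7. So the two solutions agree until one of them has a new zero, and by continuity they agree at that time too. At most $n$ such steps give pathwise uniqueness. The Yamada–Watanabe theorem then gives strong existence.

**Part (c).** Let $\mathbb Q_x$ be the law of the independent absorbed Bessel processes started at $x\in[0,\infty)^V$. Put $X'=(X_i(\zeta_i+\cdot))_i$.

Under $\mathbb Q$, given $\mathcal F_\zeta$, the process $X'$ has law $\mathbb Q_{X'(0)}$. For deterministic $\zeta$ this is the Markov property of each coordinate. It extends to $\zeta^k=2^{-k}\lceil2^k\zeta\rceil$, because $E\cap\{\zeta^k=t\}\in\mathcal F_t$ for $E\in\mathcal F_\zeta$. It passes to the limit because paths are continuous and, by scaling, $x\mapsto\mathbb Q_x$ is weakly continuous.

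Let $\tau'$ be the vector of absorption times of $X'$. Then $\tau=\zeta\wedge\tau+\tau'$. By Lemma 6,

$$\Phi(\tau)=\Phi(\zeta\wedge\tau)\,\Phi^{W^{\zeta\wedge\tau},\,\eta^{\zeta\wedge\tau}}(\tau')$$

when $\zeta\wedge\tau\in\mathcal D_W$, and $\Phi(\tau)=0$ otherwise. The vector $\zeta\wedge\tau$ is $\mathcal F_\zeta$-measurable. By Bayes' formula, the conditional law of $X'$ under $\mathbb P$ is (14) with the new parameters.

**Part (d).** We first record a Schur complement formula. Let $w$ be a symmetric nonnegative matrix on $U$, and fix $i\in U$. Let $v=(w_{ji})_{j\ne i}$, and let $H'$ be $b-w$ with row and column $i$ removed. Then $b-w\succ0$ if and only if $H'\succ0$ and

$$g_i:=b_i-w_{ii}-\langle v,H'^{-1}v\rangle>0 .$$

In that case

$$\det(b-w)=g_i\det H',\qquad G_{ii}=1/g_i,\qquad G_{ij}/G_{ii}=(H'^{-1}v)_j\ge0\quad(j\neq i). \tag{15}$$

Integrating over $g_i$ gives

$$\Lambda_\mu(w)=c_\mu^{1-|U|}\int_{H'\succ0}(\det H')^{\mu-1}e^{-\frac12\sum_{j\ne i}b_j}\;e^{-\frac12(w_{ii}+\langle v,H'^{-1}v\rangle)}\,db_{-i}. \tag{16}$$

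Now let $\mu_i=q=\mu$. For $x\in(0,\infty)^V$, formula (9) gives

$$h^{W,\eta}(x)=c_\mu^{-n}\prod_jx_j^{2\mu}\int_{H_b\succ0}(\det H_b)^{\mu-1}e^{-\frac12\sum_jx_j^2b_j-\frac12\langle\eta,H_b^{-1}\eta\rangle}\,db .$$

In the variables $x_j^2b_j$, this is (16) with $U=\bar V$, $i=\delta$ and $w=w(0,x)$. Applying this to $(W^t,\eta^t)$, we obtain

$$h^{W^t,\eta^t}(x)=\Lambda_\mu(w(t,x)).$$

This remains true if some $x_j$ vanish. Such vertices are deleted on the left, and they are isolated and contribute a factor 1 on the right.

Finally use (16) with $i\in V$. Replacing $x_i$ by $\lambda x_i$ multiplies $w_{ii}+\langle v,H'^{-1}v\rangle$ by $\lambda^2$ and changes nothing else. The result is a Laplace transform in $\lambda^2$ which is finite for all $\lambda>0$, so we may differentiate at $\lambda=1$. By (15),

$$a_i=-w_{ii}-\mathbb E\langle v,H'^{-1}v\rangle=-\sum_{j\in\bar V}w_{ij}\kappa_{ij}^\mu(w).$$

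This proves Theorem 3, and with it Theorem 1. ∎

## 5. Proof of Theorem 2

**Parts (a) and (b).** We start with the function $r_\mu$. Recall that $K_\mu(z)=\int_0^\infty e^{-z\cosh s}\cosh(\mu s)\,ds$. Hence $r_\mu(z)$ is the mean of

$$f(s)=\frac{\cosh((\mu-1)s)}{\cosh(\mu s)}$$

under the density on $(0,\infty)$ proportional to $e^{-z\cosh s}\cosh(\mu s)$. Moreover $r_\mu'(z)=-\operatorname{Cov}(f(s),\cosh s)$.

If $\mu>\frac12$, then $|\mu-1|<\mu$, so $f<1$ and $f$ is strictly decreasing. Thus $r_\mu<1$ and $r_\mu$ is strictly increasing. Likewise, if $\mu<\frac12$, then $r_\mu>1$ and $r_\mu$ is strictly decreasing. Also $r_{1/2}=1$.

Now fix the coordinates $b_k$ for $k\ne i,j$. Let $H''$ be $b-w$ with rows and columns $i,j$ removed. Its Schur complement in $b-w$ is

$$\begin{pmatrix}y_i&-z\\-z&y_j\end{pmatrix},\qquad z=w_{ij}+R,\qquad R=\sum_{k,l\notin\{i,j\}}w_{ik}(H''^{-1})_{kl}w_{lj}. \tag{17}$$

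Here $y_i,y_j$ are translates of $b_i,b_j$, by amounts that do not involve $w_{ij}$. By the Neumann series, $R\ge0$, and $R>0$ exactly when some path joins $i$ to $j$ without using the edge $ij$. The inverse of (17) is the $\{i,j\}$ block of $G$, so $G_{ij}/G_{ii}=z/y_j$.

The conditional density of $(y_i,y_j)$ is proportional to $(y_iy_j-z^2)^{\mu-1}e^{-(y_i+y_j)/2}$. Integrating out $y_i$ leaves $c_\mu y_j^{\mu-1}e^{-(y_j+z^2/y_j)/2}$. We also have

$$\int_0^\infty y^{\mu-1}e^{-(y+z^2/y)/2}dy=2z^\mu K_\mu(z).$$

It follows that

$$\kappa^\mu_{ij}=\mathbb E\,r_\mu(w_{ij}+R),\qquad \Lambda_\mu(w)=\int(w_{ij}+R)^\mu K_\mu(w_{ij}+R)\,\mathfrak m(dR),$$

where the positive measure $\mathfrak m$ does not depend on $w_{ij}$. The first formula gives (b) and the symmetry of $\kappa^\mu$.

The second formula gives the rest of (a), since $(z^\mu K_\mu)'=-r_\mu\,z^\mu K_\mu$. Differentiation under the integral is allowed because $z^\mu K_\mu$ is decreasing and $r_\mu$ is bounded on $[w_{ij}/2,\infty)$.

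**Part (c).** Let $b\sim\nu_{1/2}^{w,\mathbf 1,0}$. By (2) with $\theta^2=1+\lambda$, we have $\mathbb E\,e^{-\frac12\langle\lambda,b\rangle}=L(\lambda)$ for $\lambda>-1$. Since $c_{m+1/2}=(2m-1)!!\sqrt{2\pi}$, formula (2) also gives

$$e^{\sum_{k<l}w_{kl}}\Lambda_{m+1/2}(w)=((2m-1)!!)^{-|U|}\,\mathbb E\det(b-w)^m=P_m(w).$$

Every derivative of $L$ at $0$ is a polynomial in $w$, so $P_m$ is a polynomial. Now apply (a).

**Part (d).** Keep $b\sim\nu_{1/2}^{w,\mathbf 1,0}$, and put $\varepsilon_k=b_k-\sum_lw_{kl}$. Then $b-w$ is the weighted graph Laplacian plus the diagonal matrix $\varepsilon$. As power series modulo all the $\lambda_k^2$, the formula for $L$ gives

$$\mathbb E\,e^{-\frac12\langle\lambda,\varepsilon\rangle}\equiv\prod_k\Big(1-\frac{\lambda_k}2\Big)\prod_{k<l}\Big(1-w_{kl}\frac{\lambda_k\lambda_l}4\Big).$$

Hence for $S\subset U$,

$$\mathbb E\prod_{k\in S}\varepsilon_k=\sum_{\mathsf M}\prod_{e\in\mathsf M}(-w_e),$$

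where $\mathsf M$ runs over all matchings within $S$, not necessarily perfect.

The matrix-forest theorem states that

$$\det(b-w)=\sum_{(\mathsf F_0,S)}\ \prod_{e\in\mathsf F_0}w_e\prod_{k\in S}\varepsilon_k ,$$

where $\mathsf F_0$ is a spanning forest and $S$ contains exactly one vertex of each of its trees. So $P_1=\mathbb E\det(b-w)$ is a signed sum over triples $(\mathsf F_0,S,\mathsf M)$.

These triples correspond bijectively to forests $\mathsf F=\mathsf F_0\cup\mathsf M$ with one mark in each tree. The mark is either a vertex (an unmatched root, with sign $+$) or an edge (an edge of $\mathsf M$, with sign $-$). A tree has one more vertex than it has edges, so the marks on each tree sum to 1. Therefore

$$P_1(w)=\sum_{\mathsf F}\prod_{e\in\mathsf F}w_e .$$

Removing the edge $ij$ is a bijection from the forests containing it to the forests in which $i\not\leftrightarrow j$. Thus $\partial_{ij}\log P_1=\mathbf P_w(i\not\leftrightarrow j)$, and (d) follows from (c). ∎

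## 6. Proof of Theorem 4

Put $\xi_i(u)=\log\theta_i+\hat B_i(u)+\mu u$. By (5), $e^\rho=e^\xi(1-T/\tau)$. Hence

$$\int_0^ue^{2\xi}\,dv=\int_0^u\frac{dT}{(1-T/\tau)^2}=\frac{T(u)}{1-T(u)/\tau}=A(u),\qquad Z=Ae^{-\xi}.$$

So $(Z_i,A_i)$ is a functional of $\hat B_i$ alone. These pairs are therefore independent of each other and of $\tau$.

We now use the one-dimensional theorem of Matsumoto and Yor [MY2], rescaled by $\theta_i$. It states that $Z_i$ is a diffusion with generator

$$\tfrac12z^2\partial_z^2+\Big((\tfrac12-\mu)z+\theta_i\frac{K_{\mu+1}}{K_\mu}\Big(\frac{\theta_i}z\Big)\Big)\partial_z .$$

It also states that, given the path of $Z_i$ up to time $u$ with $Z_i(u)=z_i$, the variable $A_i(u)$ has density proportional to $s^{\mu-1}\exp(-\frac12(s/z_i^2+\theta_i^2/s))$. The recurrence $K_{\mu+1}(y)=K_{\mu-1}(y)+(2\mu/y)K_\mu(y)$ turns this generator into the stated one.

We have $1/T(u)=1/\tau+1/A(u)$, and $1/\tau\sim\nu_\mu^{W,\theta,\eta}$ is independent of $(Z,A)$. So the conditional density of $(1/T(u),A(u))$ at $(b,s)$ is proportional to

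$$\Big(\det H_{b-1/s}\prod_is_i\Big)^{\mu-1}\exp\Big(-\tfrac12\sum_i\big(\theta_i^2b_i+s_i/z_i^2\big)-\tfrac12\langle\eta,H_{b-1/s}^{-1}\eta\rangle\Big)$$

on $\{s>0,\ H_{b-1/s}\succ0\}$. The terms $\theta_i^2/s_i$ have cancelled. The matrix $H_{b-1/s}$ is the Schur complement of the block $s$ in $(b,s)-[W,0]$, so this is the asserted law. ∎

## 7. Proof of Theorem 5

We use the following result [LW1, Theorem 4.1].

**(F3)** Let $\mathsf X,\mathsf Y$ be independent, positive and non-constant. Suppose that $\mathsf U=1/(\mathsf X+\mathsf Y)$ and $\mathsf V=1/\mathsf X-\mathsf U$ are independent. Then there are $p,\alpha,\alpha'>0$ such that $\mathsf X$ has density proportional to $x^{-p-1}e^{-\alpha x-\alpha'/x}$, and $\mathsf Y$ is gamma with shape $p$ and rate $\alpha$.

By a change of variables, the same then holds for $(\mathsf U,\mathsf V)$ with $\alpha$ and $\alpha'$ exchanged. It is enough to assume that the pair $(\mathsf X,\mathsf Y)$ is non-constant. Indeed, if exactly one of the two were constant, then $\mathsf U$ and $\mathsf V$ would be strictly monotone functions of the other, and so not independent.

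**Part (a).** Put $D=T^1-T^0$ and $D'=1/T^0-1/T^1$. Fix $i$ and condition on

$$\mathcal H=\sigma(T^0_{-i},D_{-i})=\sigma(T^1_{-i},D'_{-i}).$$

Set $\mathsf X=1/T_i^1$ and $\mathsf Y=D_i'$, so that $\mathsf U=T^0_i$ and $\mathsf V=D_i$. By (8), $\mathsf X$ and $\mathsf Y$ are conditionally independent, and so are $\mathsf U$ and $\mathsf V$. The conditional laws of $\mathsf X,\mathsf Y,\mathsf U,\mathsf V$ depend only on $T^1_{-i},D'_{-i},T^0_{-i},D_{-i}$ respectively. That of $\mathsf U$ has a density.

So (F3) applies conditionally, with $\mathcal H$-measurable parameters $(p,\alpha,\alpha')$. The pair $(p,\alpha)$ is determined by the conditional law of $\mathsf X$, and also by that of $\mathsf Y$. It is thus a function of each of two independent vectors, hence constant. The same argument with $\mathsf U$ and $\mathsf V$ shows that $\alpha'$ is constant. Therefore $(T_i^0,T_i^1)$ is independent of $\mathcal H$, for every $i$.

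Finally suppose $W_{ij}>0$ for some $i\ne j$. Under (1), we have $(b_i-W_{ii})(b_j-W_{jj})>W_{ij}^2$ almost surely. Each factor is arbitrarily small with positive probability. So $b_i$ and $b_j$ are not independent.

**Part (b).** Start from independent processes $X_i(t)=\theta_i+B_i(t)-\eta_it$. By the strong Markov property, $T^1_i-T^0_i$ is independent of the path of $X_i$ before $T^0_i$. Classically it is gamma distributed and $T_i^0$ is inverse Gaussian. Given $T_i^0$, the path before $T_i^0$ is a three-dimensional Bessel bridge.

In particular, $(b,s)=(1/T^0,T^1)$ has a positive density on $\{b>0,\ bs>1\}$. This set contains $\{(b,s)-[W,W']\succ0\}$. We may therefore define $\mathbb P^{W,\theta;W',\eta}$ by reweighting with the function of $(b,s)$ for which

$$(b,s)\sim\nu_{1/2}^{[W,W'],\,(\theta,\eta),\,0}.$$

Before reweighting, the processes $-tX_i(1/t)$ are independent Brownian motions started at $\eta_i$ with drifts $-\theta_i$. This inversion exchanges $b$ and $s$. The target law is symmetric under the exchange of $(b,W,\theta)$ with $(s,W',\eta)$. This proves the time inversion statement.

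Next put $\check W=W'+H_b^{-1}$, which has nonnegative entries. Then

$$\det\big((b,s)-[W,W']\big)=\det H_b\,\det(s-\check W).$$

So, given $b$, the vector $s$ has law $\nu_{1/2}^{\check W,\eta,0}$. By (2),

$$\int_{s-\check W\succ0}\det(s-\check W)^{-1/2}e^{-\frac12\sum_i\eta_i^2s_i}\,ds=\text{const}\cdot e^{-\frac12\langle\eta,H_b^{-1}\eta\rangle},$$

with a constant that does not depend on $b$. Hence $b\sim\nu_{1/2}^{W,\theta,\eta}$. The reweighting preserves the conditional bridge laws. By Theorem 3 with $\mu_i=q=\frac12$, the stopped process has the Sabot–Zeng law.

Using (2) once more, with $\sqrt{1+\lambda}\,\eta$ in place of $\theta$, we get

$$\mathbb E\big[e^{-\frac\lambda2\langle\eta,(s-\check W)\eta\rangle}\,\big|\,b\big]=(1+\lambda)^{-n/2}\qquad(\lambda\ge0).$$

This is the first $\chi^2_n$ statement. The second follows by time inversion.

**Part (c).** Put $g_i=1/(H_b^{-1})_{ii}$. By (15), under $\nu_\mu^{W,\theta,0}$ the variable $g_i$ is independent of $b_{-i}$, and is gamma with shape $\mu$ and rate $\theta_i^2/2$.

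Conversely, assume the independence for every $i$. The map $b\mapsto(1/g_i)_i$ is the gradient of the strictly concave function $\log\det H_b$, so it is injective. Hence some $g_i$ is non-constant.

Fix this $i$, take any $j\ne i$, and condition on $(b_k)_{k\ne i,j}$. Use the Schur complement (17) with $w=W$. We have $z>0$ because the graph is connected. Also $g_i=y_i-z^2/y_j$ and $g_j=y_j-z^2/y_i$. So (F3) applies conditionally to

$$\mathsf X=z/y_j,\qquad \mathsf Y=g_i/z,\qquad \mathsf U=z/y_i,\qquad \mathsf V=g_j/z .$$

The conditioning changes neither the law of $g_i$ nor that of $g_j$. Hence all the $g_j$ are gamma variables with one common shape $\mu$. Write their rates as $\theta_j^2/2$. Then for each $j$, the conditional law of $b_j$ given $b_{-j}$ is the same as under $\nu_\mu^{W,\theta,0}$.

Consider the Markov kernel that resamples $b_1,\dots,b_n$ in turn from these conditional laws. It preserves both the law of $b$ and $\nu_\mu^{W,\theta,0}$. From any point $b$, it has a density that is positive on $\{b'\ge b\}$. So every nonzero finite invariant measure has a density that is positive a.e. on some orthant $[r,\infty)^V$, and no two such measures are mutually singular.

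If the two laws differed, the positive and negative parts of their difference would be nonzero, invariant and mutually singular. So the two laws are equal. ∎
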